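# Weak\* Morita equivalence is stable similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every weak\* Morita equivalence of dual operator algebras is implemented, after stabilisation, by a single invertible operator that can be chosen arbitrarily close to a unitary. No separability is assumed. We also prove that the two Morita equivalences of Blecher and Kashyap, weak and weak\*, coincide. Finally, we disprove the converse they suggested to their theorem on Hilbert modules: uncountably many pairwise weak\* Morita inequivalent algebras have the same category of normal representations.

## 1. Background and results

A *dual operator algebra* is a weak\* closed subalgebra of B(H) containing 1. A *normal representation* is a unital, completely contractive, weak\* continuous representation. Write H^I = H⊗ℓ²(I). For a weak\* closed space E ⊂ B(H,K), let 𝕄_I(E) be the space of bounded operators H^I → K^I with matrix entries in E. Rows and columns over E are normed as operators, and C_I^w(E) is the space of bounded columns.

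We use the concrete form of the definitions in [BK]. A *weak\* Morita context* (M,N,X,Y) on (H,K) is a dual operator algebra

$$L=\begin{pmatrix}M&X\\ Y&N\end{pmatrix}\subset B(H\oplus K)$$

in which 1_H is a weak\* limit of products xy, with x a finite contractive row over X and y a contractive column over Y, and the symmetric condition holds for 1_K. By [BK, Theorem 3.3 and §4], this is equivalent to the definition by normal Haagerup tensor products. One may start from any completely isometric normal representation of M on H.

A norm closed algebra of this shape, with corners (A,B,X₀,Y₀), is a *strong Morita context* in the sense of [BMP] when A and B have approximate identities consisting of such products and act nondegenerately on X₀ and Y₀; see [BK, §3, Example 2]. A weak\* Morita context is a *weak Morita context* if it contains a weak\* dense strong Morita context.

### What was known

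Blecher and Kashyap [BK] proved that weak\* Morita equivalent algebras generate Morita equivalent von Neumann algebras. They also proved that such algebras have equivalent categories of dual operator modules and of normal representations. They introduced weak\* equivalence as a generalisation of weak equivalence. After their Theorem 3.10 they suggested that equivalence of the categories of normal representations might characterise weak\* equivalence.

The strongest related results known to me are the following.

* Kashyap [K], together with Blecher and Kraus [BKr], characterised weak\* Morita equivalence by the larger category of dual operator modules.
* Eleftherakis and Paulsen [E1, EP] showed that completely isometric stable isomorphism is the same as Δ-equivalence. This relation is strictly stronger than weak\* Morita equivalence [E2]. Blecher and Kraus obtained stable isomorphism when the bimodule is projectively w\*-rigged on both sides, and showed that this hypothesis can fail [BKr, §4].
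* Blecher, Muhly and Paulsen proved that *unital, strongly* Morita equivalent algebras are stably isomorphic with completely bounded norms at most 1+ε [BMP, Corollary 7.10].
* For nest algebras, Eleftherakis [E2] showed that weak\* Morita equivalence, strong Morita equivalence of the ideals of compact operators, and isomorphism of the nests all coincide. For separably acting nests, almost unitary similarities come from Davidson's theorem [D, Theorem 13.20].

### What is new

Our first theorem is a stable isomorphism theorem for arbitrary weak\* Morita contexts.

**Theorem A.** *Let (M,N,X,Y) be a weak\* Morita context on (H,K). Let I be an infinite set with |I| ≥ dim H and |I| ≥ dim K. For every ε>0 there is an invertible S: H^I → K^I with*

$$S\in\mathbb M_I(Y),\qquad S^{-1}\in\mathbb M_I(X),\qquad \|S\|,\ \|S^{-1}\|\le 1+\varepsilon .$$

*Moreover:*

1. *S𝕄_I(M)S⁻¹ = 𝕄_I(N) and 𝕄_I(Y) = S𝕄_I(M) = 𝕄_I(N)S.*
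2. *The unitary U = S|S|⁻¹ satisfies ‖S−U‖ ≤ ε and*
$$U\,C^*(\mathbb M_I(M))\,U^*=C^*(\mathbb M_I(N)),\qquad U\,\mathbb M_I(W^*(M))\,U^*=\mathbb M_I(W^*(N)).$$

*Conversely, dual operator algebras M ⊂ B(H) and N ⊂ B(K) are weak\* Morita equivalent if, for some nonempty I, there are invertible operators Sₙ: H^I → K^I with*

$$S_n\mathbb M_I(M)S_n^{-1}=\mathbb M_I(N),\qquad S_m^{-1}S_n\in\mathbb M_I(M)\ \text{ for all }m,n,\qquad \|S_n\|\|S_n^{-1}\|\to1. \tag{1}$$

Thus condition (1), in suitable completely isometric normal representations, characterises weak\* Morita equivalence. Part 2 contains the conclusion of [BK, §5] that the generated von Neumann algebras are Morita equivalent. The constant is optimal: ε=0 would give a completely isometric stable isomorphism, which can fail [E2].

**Theorem B.** *Every weak\* Morita context is a weak Morita context. Hence weak and weak\* Morita equivalence coincide.*

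In the category of normal representations, the morphisms are the bounded intertwiners.

**Theorem C.** *To each countably infinite compact Hausdorff space Ω one can associate a separably acting dual operator algebra M_Ω with the following properties.*

1. *The categories of normal representations of any two of these algebras are equivalent. The functors are linear complete isometries and weak\* homeomorphisms on morphism spaces, and are mutually inverse up to natural unitaries.*
2. *If M_Ω and M_Ω′ are weak\* Morita equivalent, then Ω and Ω′ are homeomorphic.*

We also characterise w\*-rigged modules as the almost contractively complemented submodules of free modules (Corollary 3).

The route from a factorisation of the identity to stable isomorphism through an Eilenberg swindle is classical; see [Br], [BMP, Chapter 7] and [BKr]. The new step in Theorem A is to obtain an exact factorisation with almost optimal norms from weak\* approximation alone. We use roots and supports of real positive operators, as developed by Blecher and Read [BR]. The use of resolvents of rapidly growing sums is inspired by peak set constructions such as Ueda's [U].

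## 2. A partition of unity

Let L ⊂ B(ℋ) be a dual operator algebra, and put

$$\mathfrak F=\{w\in L:\|1-2w\|\le1\}.$$

This is a weak\* compact set of contractions. For w ∈ L, each of the following inequalities is equivalent to w ∈ 𝔉:

$$w^*w\le \operatorname{Re}w,\qquad ww^*\le\operatorname{Re}w,\qquad w^*w+(1-w)^*(1-w)\le1. \tag{2}$$

Suppose g ∈ L and Re g ≥ 0. Then t=(1+g)⁻¹ is a norm limit of polynomials in g, because the spectrum of g lies in the closed right half-plane. Using gt=tg=1−t and expanding |t−½|² ≥ 0 and |t\*−½|² ≥ 0, we get

$$t^*(\operatorname{Re}g)t=\operatorname{Re}t-t^*t\le\tfrac14,\qquad t(\operatorname{Re}g)t^*=\operatorname{Re}t-tt^*\le\tfrac14. \tag{3}$$

In particular, t and 1−t lie in 𝔉. We also use the identity

$$2\operatorname{Re}(1-e)=(1-e)^*(1-e)+(1-e^*e). \tag{4}$$

It shows that contractions converging weak\* to 1 converge strongly.

**Lemma 1.** *Let w₁,…,w_m ∈ 𝔉 and κ>1. There are elements a_{ik}, b_{ik} (1 ≤ i ≤ m, k ≥ 0) of the norm closed algebra generated by the wᵢ, with no unit adjoined, such that:*

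* *(a) a_{ik} lies in the norm closure of wᵢL;*
* *(b) $\sum_{i,k}a_{ik}^*a_{ik}\le\kappa$ and $\sum_{i,k}b_{ik}b_{ik}^*\le\kappa$;*
* *(c) the elements $d_n=\sum_{k<n}\sum_i b_{ik}a_{ik}$ satisfy dₙwᵢ → wᵢ and wᵢdₙ → wᵢ in norm for every i.*

*Proof.* Let Δ={z∈ℂ : |1−2z| ≤ 1}. For w ∈ 𝔉, a unitary dilation of 1−2w gives an isometry V and a normal operator w̃ with spectrum in Δ such that f(w)=V\*f(w̃)V for all polynomials f. This formula extends to a contractive homomorphism on the disc algebra of Δ.

Choose an integer l ≥ 3 with sec(π/l) ≤ κ, and let f(z)=z^{1/l} be the principal root. On Δ we have |arg f²| ≤ π/l, so |f|² ≤ κ Re f². Also, f is a uniform limit on Δ of polynomials vanishing at 0. Put vᵢ=f(wᵢ). Then vᵢ lies in the closed algebra generated by wᵢ, and vᵢ^l=wᵢ. Since VV\* ≤ 1, the dilation formula gives

$$v_i^*v_i\le\kappa\operatorname{Re}(v_i^2),\qquad v_iv_i^*\le\kappa\operatorname{Re}(v_i^2). \tag{5}$$

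Define

$$g=\sum_i v_i^2,\qquad t=(1+g)^{-1},\qquad c=2t-1,\qquad a_i=2v_it,\qquad b_i=2tv_i .$$

Here Re g ≥ 0, so c is a contraction. We have

$$\sum_i b_ia_i=4tgt=4t(1-t)=1-c^2 .$$

By (3) and (5),

$$\sum_i a_i^*a_i\le4\kappa\,t^*(\operatorname{Re}g)t=\kappa(1-c^*c),\qquad \sum_i b_ib_i^*\le\kappa(1-cc^*).$$

Set a_{ik}=aᵢc^k and b_{ik}=c^k bᵢ. Then (a) holds, and (b) follows by telescoping. Likewise dₙ=1−c^{2n}.

For (c), observe that

$$n\,c^{n-1}(1-c^2)=\sum_{k<n}\sum_i b_{ik}\,a_{i,n-1-k}$$

has norm at most κ, by (b). Since g=¼(1−c²)(1+g)², it follows that ‖cⁿg‖=‖gcⁿ‖ → 0. By (5), both vᵢvᵢ\* and vᵢ\*vᵢ are at most κ Re g. Hence ‖cⁿvᵢ‖² and ‖vᵢcⁿ‖² are at most κ‖cⁿg‖, which tends to 0. As wᵢ=vᵢ^l, this proves (c). ∎

## 3. Exact factorisation of the identity

For orthogonal projections p,q ∈ L, let ℰ(p,q) be the set of products xy, where x is a finite contractive row over pLq and y is a contractive column over qLp. Write p ≾ q if p lies in the weak\* closure of ℰ(p,q). By (4), p then lies in its strong closure.

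**Proposition 2.** *Suppose p ≾ q, and let I be infinite with |I| ≥ dim pℋ. For every ε>0 there are a row x over pLq and a column y over qLp, both indexed by I, such that xy=p and ‖x‖, ‖y‖ ≤ 1+ε.*

*Proof.* Fix ε. Call a projection s ∈ L *good* if s=xy for a countable row x over sLq and a countable column y over qLs, both of norm at most 1+ε. We show that every nonzero projection r ∈ L with r ≤ p dominates a nonzero good projection.

*Step 1: from strong to norm convergence.* Since rℰ(p,q)r ⊂ ℰ(r,q), we have r ≾ q. Fix a unit vector ζ ∈ rℋ. For k ≥ 1 choose e_k=x_k y_k ∈ ℰ(r,q) with

$$\|(r-e_k)\zeta\|\le2^{-k-1}k^{-2}.$$

In the algebra rLr, with unit r, put

$$g_n=\sum_{k=1}^n k^2(r-e_k),\qquad u_n=(r+g_n)^{-1}.$$

By (4), k²(r−e_k)\*(r−e_k) ≤ 2 Re gₙ for k ≤ n. So (3) gives ‖(r−e_k)uₙ‖ ≤ 1/k. Also ‖ζ−uₙζ‖=‖uₙgₙζ‖ ≤ ½.

Let u be a weak\* cluster point of (uₙ). The preceding inequalities pass to the limit, so

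$$0\ne u\in\mathfrak F\cap rLr,\qquad \|(r-e_k)u\|\le1/k\quad(k\ge1). \tag{6}$$

*Step 2: the support of u is good.* A contraction and its adjoint have the same fixed vectors. Applying this to 1−2u gives ker u=ker u\*. Let s be the projection onto the closure of uℋ. Then 0 ≠ s ≤ r and u=sus.

Choose κ>1 and 0<δ<1 with √κ/(1−δ) ≤ 1+ε. Apply Lemma 1 to the single element u, obtaining a_k, b_k and dₙ. Each of these is unchanged by multiplication by s on either side. The dₙ are bounded and dₙu → u, so dₙ → s strongly. Thus

$$s=\sum_{k\ge0}b_ka_k\in L .$$

By (6) and Lemma 1(a), ‖(r−eₙ)a_k‖ → 0 as n → ∞ for each k. Choose n(k) so that

$$\sum_k\|b_k\|\,\|(r-e_{n(k)})a_k\|<\delta .$$

Let x′ be the row obtained by concatenating the rows b_k x_{n(k)}. Let y be the column obtained by stacking the columns y_{n(k)}a_k. By Lemma 1(b), both have norm at most √κ. Their product

$$z=x'y=\sum_k b_ke_{n(k)}a_k$$

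lies in sLs and satisfies ‖s−z‖<δ. So z has an inverse in sLs of norm at most 1/(1−δ). With x=z⁻¹x′ we get xy=s, and s is good.

*Step 3: exhaustion.* Take a maximal orthogonal family (s_j) of nonzero good subprojections of p. The projection p−Σs_j lies in L, so it is zero by Steps 1 and 2.

Write s_j=x^{(j)}y^{(j)} as in the definition of good. Concatenate the rows x^{(j)} to a row x, and stack the columns y^{(j)} to a column y. Then

$$xx^*=\sum_j x^{(j)}x^{(j)*}\le(1+\varepsilon)^2\sum_j s_j=(1+\varepsilon)^2p .$$

Similarly y\*y ≤ (1+ε)²p, and xy=Σs_j=p. There are at most |I| entries, and we pad with zeros. ∎

## 4. Proof of Theorem A

Let p and q be the projections onto H and K in the linking algebra L. Then p ≾ q and q ≾ p. Write Ĥ=H^I and K̂=K^I, and fix δ>0.

Take the row and column given by Proposition 2, tensor them with the identity of ℓ²(I), and identify I×I with I. This gives

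$$a\in\mathbb M_I(Y),\qquad b\in\mathbb M_I(X),\qquad ba=1_{\hat H},\qquad \|a\|,\|b\|\le1+\delta .$$

Put e=ab, an idempotent in 𝕄_I(N). Define T: Ĥ⊕K̂^ℕ → K̂^ℕ and R: K̂^ℕ → Ĥ⊕K̂^ℕ by

$$\begin{aligned}
T(\zeta,\eta_1,\eta_2,\dots)&=\big(a\zeta+(1-e)\eta_1,\ e\eta_1+(1-e)\eta_2,\ e\eta_2+(1-e)\eta_3,\dots\big),\\
R(\eta_1,\eta_2,\dots)&=\big(b\eta_1,\ (1-e)\eta_1+e\eta_2,\ (1-e)\eta_2+e\eta_3,\dots\big).
\end{aligned}$$

The relations ba=1, ea=a and be=b give R=T⁻¹.

We now estimate the norms. Since ba=1, we have (1+δ)⁻¹ ≤ |a| ≤ 1+δ. Thus v=a|a|⁻¹ is an isometry with ‖a−v‖ ≤ δ. Also

$$(b^*-a)^*(b^*-a)=bb^*+a^*a-2\le2(1+\delta)^2-2 .$$

So ‖b−v\*‖ and ‖e−vv\*‖ are O(√δ) as δ → 0, with absolute constants. Replacing (a,b,e) by (v,v\*,vv\*) in the formulas for T and R gives two operators that are mutually inverse and mutually adjoint, hence unitary. Therefore ‖T‖ and ‖T⁻¹‖ are at most 1+O(√δ).

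After identifying I×ℕ with I, we may regard T as an operator Ĥ⊕K̂ → K̂. All matrix entries of T and T⁻¹ lie in the appropriate corners of L. Exchanging the roles of p and q gives T′: Ĥ⊕K̂ → Ĥ with the same properties.

Set S=T(T′)⁻¹. Because L is a weak\* closed algebra, S ∈ 𝕄_I(Y) and S⁻¹ ∈ 𝕄_I(X). For small δ, both norms are at most 1+ε.

*Part 1.* Multiplication in the linking algebra gives S𝕄_I(M)S⁻¹ ⊂ 𝕄_I(N) and S⁻¹𝕄_I(N)S ⊂ 𝕄_I(M). It also gives S𝕄_I(M) ⊂ 𝕄_I(Y) and S⁻¹𝕄_I(Y) ⊂ 𝕄_I(M). The stated equalities follow.

*Part 2.* We have ‖S−U‖=‖|S|−1‖ ≤ ε. Let Sₙ be the operator constructed for ε=1/n. Then Sₙ⁻¹S ∈ 𝕄_I(M), and

$$(S_n^{-1}S)^*(S_n^{-1}S)=S^*(S_nS_n^*)^{-1}S\longrightarrow S^*S$$

in norm. So |S| ∈ C\*(𝕄_I(M)), and

$$U^*\,\mathbb M_I(N)\,U=|S|\,\mathbb M_I(M)\,|S|^{-1}\subset C^*(\mathbb M_I(M)).$$

The same argument for S⁻¹, whose unitary part is U\*, gives U𝕄_I(M)U\* ⊂ C\*(𝕄_I(N)). This proves the first equality. The second follows by taking weak\* closures. Note also that the sequence (Sₙ) satisfies (1).

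*The converse.* Given (1), put Y=S₁𝕄_I(M) and X=𝕄_I(M)S₁⁻¹. Then Sₙ ∈ Y and Sₙ⁻¹ ∈ X. The products of Sₙ/‖Sₙ‖ and Sₙ⁻¹/‖Sₙ⁻¹‖, in either order, tend to the identity. So (𝕄_I(M),𝕄_I(N),X,Y) is a weak\* Morita context.

Every dual operator algebra M is weak\* Morita equivalent to 𝕄_I(M), and the relation is transitive [BK, §3, Example 7 and Proposition 3.9]. Hence M and N are weak\* Morita equivalent. ∎

### An application to w\*-rigged modules

A right dual operator M-module Y is *w\*-rigged* [BK2] if its identity map is a point-weak\* limit of maps that factor through finite column modules Cₙ(M) by weak\* continuous completely contractive module maps.

**Corollary 3.** *Y is w\*-rigged if and only if there is a set I such that, for every ε>0, there are weak\* continuous module maps φ: Y → C_I^w(M) and ψ: C_I^w(M) → Y with*

$$\psi\varphi=\mathrm{id}_Y,\qquad \|\varphi\|_{cb},\ \|\psi\|_{cb}\le1+\varepsilon .$$

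One cannot take ε=0 in general [BKr, Proposition 4.4].

*Proof.* Let Y be w\*-rigged. By [BK2, §§3.1–3.2], Y is the corner qLp of a linking dual operator algebra L, with pLp=M and q ≾ p. Proposition 2 gives a row **y** over Y and a column **x** over pLq, both of norm at most 1+ε, with **yx**=q. Put φ(z)=**x**z and ψ(m)=**y**m.

Conversely, compress φ and ψ to a finite set of coordinates and divide each by 1+ε. This gives completely contractive factorisations through finite column modules. As ε and the finite set vary, they have id_Y in their point-weak\* closure. ∎

## 5. Proof of Theorem B

Let L be the linking algebra on ℋ=H⊕K, with corner projections p and q. Let D=M⊕N be its block diagonal part and O its off-diagonal part. Then DO and OD are contained in O, and OO ⊂ D.

A *pair* (ξ,η) will mean a finite contractive row ξ and a contractive column η over O, of the same length. Concatenating the factorisations for p and q shows that 1 is a strong limit of products ξη of pairs. Elements of L act on rows and columns entrywise.

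The difficulty is that the approximate identity of the dense subcontext must factor through that same subcontext. The next lemma produces a set with the required closure property.

**Lemma 4.** *There is a set W ⊂ 𝔉∩D such that the union of the ranges of its elements is dense in ℋ, and the following holds. For every w ∈ W and ε>0 there are w′ ∈ W and a pair (ξ,η) with*

$$\|(1-\xi\eta)w\|\le\varepsilon,\qquad \eta ww^*\eta^*\le(\varepsilon+2\operatorname{Re}w')\otimes1. \tag{7}$$

*Proof.* For a finite set F ⊂ ℋ, call an operator w *F-close* if ‖(1−w)ζ‖ ≤ 1 for all ζ ∈ F.

Fix ζ₀ ∈ ℋ. Put F₁={ζ₀} and γ_k=2^{−k−1}k⁻². Given F_k, choose a pair (ξ_k,η_k) with

$$\|(1-\xi_k\eta_k)\zeta\|\le\gamma_k\qquad(\zeta\in F_k).$$

Then choose a finite set F_{k+1} ⊃ F_k such that every F_{k+1}-close operator w satisfies

$$\|(1-w)\eta_k\zeta\|\le\gamma_k\qquad(\zeta\in F_k).$$

For this it suffices to adjoin large multiples of the components of the vectors η_kζ.

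Fix n; below, a superscript (n) is an index. Put $w^{(n)}_{n+1}=1$, and for j=n,n−1,…,1 define

$$e_j^{(n)}=\xi_jw^{(n)}_{j+1}\eta_j,\qquad g_j^{(n)}=\sum_{k=j}^nk^2\big(1-e_k^{(n)}\big),\qquad w_j^{(n)}=\big(1+g_j^{(n)}\big)^{-1}.$$

Inductively, each $e_j^{(n)}$ is a contraction in D, and each $w_j^{(n)}$ lies in 𝔉∩D. Note that

$$1-e_k^{(n)}=(1-\xi_k\eta_k)+\xi_k\big(1-w_{k+1}^{(n)}\big)\eta_k. \tag{8}$$

We claim that $w_j^{(n)}$ is F_j-close. This is clear for j=n+1. If it holds for all indices larger than j, then for ζ ∈ F_j equation (8) gives

$$\|(1-w_j^{(n)})\zeta\|=\|w_j^{(n)}g_j^{(n)}\zeta\|\le\sum_{k\ge j}2k^2\gamma_k\le1 .$$

This proves the claim.

Now let j ≤ k ≤ n, and abbreviate $e=e_k^{(n)}$ and $R=(1-w_{k+1}^{(n)})\eta_k$. By the last inequality in (2) and the contractivity of ξ_k and η_k, we have R\*R ≤ 1−e\*e. So by (4),

$$R^*R+(1-e)^*(1-e)\le2\operatorname{Re}(1-e)\le2k^{-2}\operatorname{Re}g_j^{(n)} .$$

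By (3), both $Rw_j^{(n)}$ and $(1-e)w_j^{(n)}$ have norm at most 1/k. Hence (8) gives

$$\|(1-\xi_k\eta_k)w_j^{(n)}\|\le2/k. \tag{9}$$

Next write $\eta_kw_j^{(n)}=w_{k+1}^{(n)}\eta_kw_j^{(n)}+Rw_j^{(n)}$. Using (P+Q)(P+Q)\* ≤ 2PP\*+2QQ\* and (2), we obtain

$$\eta_kw_j^{(n)}w_j^{(n)*}\eta_k^*\le\big(2k^{-2}+2\operatorname{Re}w_{k+1}^{(n)}\big)\otimes1. \tag{10}$$

For each j, let w_j be the weak\* limit of $w_j^{(n)}$ along one fixed free ultrafilter on the indices n. Then w_j ∈ 𝔉∩D, and (9) passes to the limit. So does (10): evaluated at a vector, its left side is weak\* lower semicontinuous in $w_j^{(n)}$, and its right side is weak\* continuous in $w_{k+1}^{(n)}$. Thus (7) holds for w=w_j and w′=w_{k+1} once k is large. Also ‖ζ₀−w₁ζ₀‖ ≤ 1.

Let W be the union of these sequences (w_j) over all ζ₀ ∈ ℋ. Taking ζ₀ to be large multiples of a given vector shows that the union of the ranges is dense. ∎

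*Proof of Theorem B.* Let ℬ ⊂ D be the norm closed algebra generated by W, with no unit adjoined. Let Γ be the cone of finite nonnegative combinations of elements of W. Direct Γ by declaring g ≼ g′ when g′−g ∈ Γ. For g ∈ Γ put

$$h_g=g(1+g)^{-1},$$

a contraction in ℬ with 1−h_g=(1+g)⁻¹.

Suppose that a finite column T satisfies TT\* ≤ (ε+2 Re w′)⊗1, where w′ ∈ W and ε ≥ 0. If g ≽ λw′ with λ>0, then Re w′ ≤ λ⁻¹Re g. So (3) gives

$$\|(1-h_g)T\|^2\le\varepsilon+\frac1{2\lambda}. \tag{11}$$

By (2), this applies to T=w′ with ε=0. Hence h_g w′ → w′, and the adjoint computation gives w′h_g → w′. So (h_g) is a contractive approximate identity for ℬ. By the density assertion in Lemma 4, h_g → 1 strongly.

Let L₀ be the norm closed span of ℬLℬ. It is an algebra containing ℬ. It is invariant under left and right multiplication by p and q, since these commute with ℬ. For z ∈ L, the bounded net h_g z h_g in L₀ converges strongly to z. Therefore the corners A, B, X₀, Y₀ of L₀ are weak\* dense in M, N, X, Y.

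It remains to find approximate identities of the required form. Take w ∈ W and a pair (ξ,η) as in (7). Applying (11) with T=ηw gives

$$\limsup_g\|(1-\xi h_g^2\eta)w\|\le\varepsilon+2\limsup_g\|(1-h_g)\eta w\|\le\varepsilon+2\sqrt\varepsilon .$$

Consequently:

(★) For each w ∈ W there is a sequence of contractions of the form ξh²η, with (ξ,η) a pair and h a contraction in ℬ, which is a left approximate identity for the norm closure of wL.

Now let w₁,…,w_m ∈ W and κ>1. Take a_{ik}, b_{ik} ∈ ℬ from Lemma 1, and fix n. By (★) and Lemma 1(a), for each i we can choose ξᵢhᵢ²ηᵢ so that ξᵢhᵢ²ηᵢa_{ik} is as close as we wish to a_{ik} for all k<n. Form the finite row and column

$$\xi'=\kappa^{-1/2}\big(b_{ik}\xi_ih_i\big)_{i\le m,\ k<n},\qquad \eta'=\kappa^{-1/2}\big(h_i\eta_ia_{ik}\big)_{i\le m,\ k<n}.$$

Their entries lie in O∩L₀, and they are contractive by Lemma 1(b). Their product is as close as we wish to κ⁻¹dₙ.

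Taking κ near 1 and n large, Lemma 1(c) yields a net of such products that is a two-sided approximate identity for the elements of W. Being bounded, it is an approximate identity for ℬ, and hence for L₀.

Its corners (pξ′)(η′p) and (qξ′)(η′q) are approximate identities of the required form for A and B. They also act as approximate identities on X₀ and Y₀. Thus (A,B,X₀,Y₀) is a weak\* dense strong Morita context.

The implication from weak to weak\* equivalence is [BK, Corollary 3.4]. ∎

## 6. Proof of Theorem C

Identify the underlying set of Ω with ℕ, so that C(Ω) ⊂ ℓ^∞. Since Ω is compact and metrisable, we can choose a countable norm dense set G ⊂ C(Ω,ℝ) containing 0. Let E_{fg} be the standard matrix units on ℓ²(G). On ℓ²(ℕ)⊗ℓ²(G) define

$$u_{fg}=e^{f-g}\otimes E_{fg}\qquad(f,g\in G).$$

These operators multiply like matrix units. Let A_Ω be their norm closed span and M_Ω their weak\* closed span.

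For finite F ⊂ G put $P_F=\sum_{f\in F}u_{ff}$. These projections increase to 1 and form an approximate identity for A_Ω. Thus M_Ω is a separably acting dual operator algebra. The corner

$$P_FM_\Omega P_F=\operatorname{span}\{u_{fg}:f,g\in F\}$$

is finite dimensional.

### 6.1. A category that does not depend on Ω

An object V of the category 𝒞 consists of a normal unital \*-representation σ of ℓ^∞ on a Hilbert space 𝒦, together with closed subspaces 𝒦₂ ⊂ 𝒦₁ ⊂ 𝒦. These subspaces need not be invariant under σ.

For real f ∈ ℓ^∞, let V_f be the vector space 𝒦₁/𝒦₂ with the Hilbert norm

$$\|v\|_f=\inf\{\|\sigma(e^f)\zeta\|:\zeta\in v\}.$$

Any two of these norms are equivalent. A morphism T: V → V′ is a linear map of the quotient spaces for which

$$\|T\|=\sup\{\|T:V_f\to V'_f\|:f\in\ell^\infty\text{ real}\} \tag{12}$$

is finite. Matrices of morphisms are normed by the same supremum.

**Lemma 5.** *The supremum in (12), and its analogue for matrices, is unchanged if f is restricted to G.*

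*Proof.* Let f ∈ ℓ^∞ be real. Apply Tietze's theorem to the finite subsets {1,…,n} of Ω, and use the density of G. This gives a bounded sequence fₙ ∈ G converging pointwise to f. It suffices to show that ‖v‖_{fₙ} → ‖v‖_f for every vector v of every object.

The positive operators bₙ=σ(e^{2fₙ}) are uniformly bounded above and below, and converge strongly to σ(e^{2f}). Let Q be the projection onto 𝒦₂. For ζ ∈ v, minimising the quadratic form over ζ+𝒦₂ gives

$$\|v\|_{f_n}^2=\langle b_n\zeta,\zeta\rangle-\big\langle(Qb_n|_{\mathcal K_2})^{-1}Qb_n\zeta,\ Qb_n\zeta\big\rangle .$$

The inverses appearing here are uniformly bounded, so they also converge strongly. The right side therefore converges to the corresponding expression for f. ∎

Define a functor Φ_Ω by

$$\Phi_\Omega(V)=\bigoplus_{f\in G}V_f,\qquad \Phi_\Omega(T)=\bigoplus_{f\in G}T,$$

where u_{fg} acts as the identity map V_g → V_f and as zero on the other summands.

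This action extends to a normal representation of M_Ω. Indeed, σ⊗id is a normal \*-representation of the von Neumann algebra $\ell^\infty\bar\otimes B(\ell^2(G))$. In it, the subspaces

$$H_i=\bigoplus_{f\in G}\sigma(e^f)\mathcal K_i\qquad(i=1,2) \tag{13}$$

are invariant under M_Ω. The module Φ_Ω(V) is unitarily equivalent to H₁/H₂.

**Φ_Ω is bijective and completely isometric on morphism spaces.** An intertwiner commutes with every u_{ff}, so it is diagonal. It commutes with every u_{fg}, so all its diagonal entries are the same linear map T. Conversely, a bounded operator of this form intertwines the actions of A_Ω, and hence those of M_Ω by normality. Lemma 5 now gives the assertion.

**Every normal representation is unitarily equivalent to some Φ_Ω(V).** Let π be a normal representation of M_Ω on H. Put

$$\mathfrak B=C(\Omega)\otimes\mathbb K(\ell^2(G)),$$

where 𝕂 denotes the compact operators. This C\*-algebra contains A_Ω. By the Arveson extension and Stinespring theorems [BLM], there is a unital \*-representation ρ of 𝔅+ℂ1, on a space containing H, whose compression to H agrees with π on A_Ω+ℂ1.

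For ζ ∈ H,

$$\|\rho(P_F)\zeta\|^2=\langle\pi(P_F)\zeta,\zeta\rangle\longrightarrow\|\zeta\|^2 .$$

So H lies in the essential subspace of ρ(𝔅), and we may assume that ρ is nondegenerate on 𝔅. Then, up to unitary equivalence, ρ=σ⊗id for a unital \*-representation σ of C(Ω) on some space 𝒦. Since Ω is countable, the spectral measure of σ is atomic. Hence σ extends to a normal representation of ℓ^∞.

The compression of ρ to H is multiplicative on A_Ω+ℂ1. By Sarason's lemma, H=H₁⊖H₂ for closed subspaces H₂ ⊂ H₁ invariant under ρ(A_Ω).

Invariance under the u_{ff} gives $H_i=\bigoplus_fH_{i,f}$. Invariance under u_{f0} and u_{0f} gives H_{i,f}=σ(e^f)H_{i,0}. So the Hᵢ have the form (13), with 𝒦ᵢ=H_{i,0}. Thus π is unitarily equivalent to Φ_Ω(V) on A_Ω, and therefore on M_Ω by normality.

It follows that Φ_Ω is a completely isometric equivalence from 𝒞 to the category of normal representations of M_Ω. A quasi-inverse is obtained from the unitaries just constructed.

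A bounded net Φ_Ω(T_α) converges weak\* to Φ_Ω(T) exactly when T_α → T in the weak operator topology of B(V₀,V′₀), because each norm ‖·‖_f is equivalent to ‖·‖₀. This condition does not involve Ω. By the Krein–Šmulian theorem, the equivalences $\Phi_{\Omega'}\Phi_\Omega^{-1}$ are weak\* homeomorphisms on morphism spaces. This proves part 1.

### 6.2. The weak\* Morita class determines Ω

We use the theorem of Blecher, Muhly and Na [BMN]: strongly Morita equivalent operator algebras with contractive approximate identities have strongly Morita equivalent C\*-envelopes.

**The C\*-envelope of A_Ω is 𝔅.** The elements

$$u_{f0}^*u_{f0}=e^{2f}\otimes E_{00}$$

generate C(Ω)⊗E₀₀. Moreover u_{f0}(e^{−f}⊗E₀₀)=1⊗E_{f0}. So A_Ω generates 𝔅 as a C\*-algebra.

The envelope is therefore a quotient C(Z)⊗𝕂, with Z ⊂ Ω closed, and the quotient map is isometric on A_Ω. Comparing the norms of u_{f0} gives max_Z f=max_Ω f for every f ∈ G. By density this holds for all real continuous f, so Z=Ω.

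**A weak\* equivalence restricts to a strong one.** Let (M_Ω,M_Ω′,X,Y) be a weak\* Morita context. Write Q_{F′} for the projections in M_Ω′ analogous to the P_F. Let X₀ and Y₀ be the norm closures of

$$\bigcup_{F,F'}P_FXQ_{F'}\qquad\text{and}\qquad\bigcup_{F,F'}Q_{F'}YP_F .$$

These are nondegenerate bimodules over A_Ω and A_Ω′. They satisfy X₀Y₀ ⊂ A_Ω and Y₀X₀ ⊂ A_Ω′.

Each P_F lies in the weak\* closure of the set of products

$$(P_FxQ_{F'})(Q_{F'}yP_F),$$

where F′ is finite, x is a finite contractive row over X, and y is a contractive column over Y. These products lie in the finite dimensional algebra P_F M_Ω P_F, so P_F lies in their norm closure.

Hence A_Ω has an approximate identity of such products. By symmetry, so does A_Ω′. Thus (A_Ω,A_Ω′,X₀,Y₀) is a strong Morita context.

By [BMN], C(Ω)⊗𝕂 and C(Ω′)⊗𝕂 are strongly Morita equivalent. Their primitive ideal spaces Ω and Ω′ are therefore homeomorphic. This proves part 2. ∎

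The ordinal spaces [0,ω^α], for 1 ≤ α<ω₁, are countably infinite and compact, and have different Cantor–Bendixson ranks. They give uncountably many pairwise weak\* Morita inequivalent algebras with the same category of normal representations. In particular, dual operator modules cannot be replaced by normal Hilbert modules in Kashyap's theorem.
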